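\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{Gauss words on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Gauss words of closed curves on the non-orientable surface of genus $k$ by forbidden words with $O(k)$ letters. This bound is optimal up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

A Gauss word is a word containing each of its letters exactly twice. One obtains such a word from a generic closed curve on a surface by listing the double points in the order in which the curve visits them. Gauss \cite{ga} asked which words come from plane curves. For some of the answers, see \cite{de}, \cite{ro}, \cite{lm}. The answer of Lov\'asz and Marx \cite{lm} resembles Kuratowski's theorem: a word comes from a plane curve unless it can be shortened to a forbidden word.

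The same question has been studied for the projective plane, the torus, and the Klein bottle, and has been translated into algebra for general surfaces, see \cite{lrs}, \cite{cr}, \cite{los}, \cite{ma1}. These works mainly concern curves whose complementary regions admit a checkerboard coloring. As observed in \cite{los}, dropping this assumption leads to a different problem. We consider arbitrary curves, without a coloring assumption, on the connected sum $N_k$ of $k$ projective planes.

A convenient language is that of framed graphs, that is, 4-valent graphs in which one knows which half-edges are opposite. Their minors are obtained by smoothing vertices. Manturov \cite{ma2} proposed to describe properties of framed graphs by finite lists of forbidden minors, and showed that two minors suffice for planarity \cite{ma3}. For framed graphs with a source-sink orientation, this program is related to the well-quasi-ordering of Eulerian digraphs, see \cite{ckk}. For ordinary graphs, the finiteness of the list of forbidden minors for a surface is due to Archdeacon and Huneke \cite{ah} and Robertson and Seymour \cite{rs8}. Houdaigoui and Kawarabayashi \cite{hk} bound the size of these minors by an almost quadratic function of the genus. Such bounds do not carry over directly to framed graphs, from which one cannot delete an edge.

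The main results of this paper are a linear bound, in $k$, on the number of vertices of the minimal framed graphs not realizable in $N_k$ (Theorem \ref{main}) and the resulting description of the Gauss words of curves on $N_k$ by forbidden words with $O(k)$ letters (Corollary \ref{words}). Every forbidden word has at least $k$ letters, so the order of growth cannot be improved. Our constant is very large, and we do not write down the lists. Orientable surfaces of positive genus are not covered.

The proof rests on the expression of the genus as the rank of an intersection form, cf.\ \cite{mo}. We show that in a minimal non-realizable graph, the size of a planar piece is at most proportional to the number of edges leaving it. As in Thomassen's proof \cite{th} of the finiteness theorem for ordinary graphs, we first exclude deep nests of cycles and then long thin pieces; see \cite{hk} for a quantitative treatment of ordinary graphs. The point here is that both estimates depend only on the number of edges leaving the piece, and not on $k$.

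The paper is organized as follows. Sect.\ 2 introduces words and framed graphs, and Sect.\ 3 discusses their intersection forms. In Sect.\ 4 we state the main results and reduce them to a lemma on planar pieces. Sect.\ 5 and 6 deal with nests of cycles and with thin pieces. The lemma is proven in Sect.\ 7, and Sect.\ 8 lists open questions.

Throughout the paper, $k\geq 0$ is an integer and $N_0=S^2$. Graphs are finite and may have loops and multiple edges. Homology has coefficients in $\ZZ/2\ZZ$.

\section{Gauss words and framed graphs}

\subsection{Words and moves}
We consider Gauss words up to renaming of letters, cyclic permutation, and reversal. A Gauss word is {\it realizable} in a surface $\Sigma$ if it is the word of an immersion $S^1\to\Sigma$ whose multiple points are transversal double points.

Write $x^-$ for a word $x$ read backwards. We use two {\it moves} shortening a Gauss word:
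$$ {\rm (I)}\quad AxAy\mapsto x^-y, \qquad\qquad {\rm (II)}\quad AxByAzBt\mapsto zyxt. $$
Here $A,B$ are letters and $x,y,z,t$ are possibly empty words. Two letters placed as $A,B$ in (II) are {\it linked}. A word $w$ {\it reduces} to $w'$ if a possibly empty sequence of moves transforms $w$ into $w'$.

\subsection{Framed graphs}
A {\it framed graph} is a 4-valent graph in which the half-edges at each vertex are split into two pairs of {\it opposite} half-edges. A {\it realization} of a framed graph in a surface is an embedding under which these two pairs alternate around each vertex.

To {\it smooth} a vertex, remove it and join its four half-edges in two pairs so that opposite half-edges are not joined. This can be done in two ways. Any circles without vertices that appear are discarded. A {\it minor} of a framed graph $F$ is obtained by smoothing a set of vertices of $F$. The minor is {\it proper} if this set is non-empty. A smoothing can be performed in a small disk around the vertex in any realization. Hence the minors of a graph realizable in $\Sigma$ are realizable in $\Sigma$.

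A non-empty Gauss word $w$ determines a connected framed graph $F_w$: write $w$ along a circle and identify the points carrying the same letter. Two half-edges are opposite if they are adjacent to the same point of the circle. The empty word corresponds to the empty graph. Clearly, $w$ is realizable in $\Sigma$ if and only if so is $F_w$.

One of the two smoothings at a vertex of $F_w$ respects the orientation of the circle, and we call it {\it oriented}. Move (I) is the non-oriented smoothing at $A$. Move (II) consists of the oriented smoothings at $A$ and $B$. Thus both moves preserve realizability in $\Sigma$.

\begin{lemma}\label{short}
If $F_w$ has a minor $H$ with $h\geq 1$ vertices, then $w$ reduces to a word $w'$ with at most $3h$ letters such that $H$ is a minor of $F_{w'}$.
\end{lemma}

Here and below, a letter is counted once although it occurs twice.

\begin{proof}
Let $w'$ be a shortest word such that $w$ reduces to $w'$ and $H$ is a minor of $F_{w'}$. Obtain $H$ by smoothing a set $R$ of vertices of $F_{w'}$, with as few discarded circles as possible.

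We claim that no circle is discarded. Suppose that $O$ is such a circle. Since $F_{w'}$ is connected and $h\geq 1$, at some vertex of $R$ exactly one of the two arcs created by the smoothing belongs to $O$. The other smoothing at this vertex splices $O$ into an edge of $H$ or into another circle. It gives the same minor with fewer discarded circles, a contradiction.

By the choice of $w'$, all the smoothings at $R$ are oriented and no two letters of $R$ are linked. Otherwise we could apply move (I) or (II). Hence these smoothings split the circle of $w'$ into $|R|+1$ closed curves. Each of them passes through a vertex of $H$, and there are $2h$ such passages in all. So $|R|+h<3h$.
\end{proof}

\subsection{Example}
The word $ABAB$ is not realizable in $S^2$. Indeed, the oriented smoothing at $A$ gives a framed graph consisting of two closed curves crossing once. Move (I) transforms $ABAB$ into $BB$, and move (II) transforms it into the empty word. Both of these words are realizable in $S^2$.

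\section{Intersection forms}

\subsection{Forms and surfaces}
Let $b$ be a symmetric bilinear form on a finite-dimensional vector space $Z$ over $\ZZ/2\ZZ$. For any subspace $Y\subset Z$,
\begin{equation}\label{codim}
\rk b\leq \rk (b|_Y)+2\codim Y .
\end{equation}
If $Y_1,Y_2\subset Z$ are orthogonal subspaces, then
\begin{equation}\label{orth}
\rk b\geq \rk (b|_{Y_1})+\rk (b|_{Y_2}).
\end{equation}
The form $b$ is {\it alternating} if $b(z,z)=0$ for all $z$. Set $\kappa(b)=\rk b+1$ if $b$ is non-zero and alternating, and $\kappa(b)=\rk b$ otherwise.

\begin{lemma}\label{kappa}
Let $T$ be a compact surface without closed components, and let $b$ be the intersection form on $H_1(T)$. Then $T$ embeds in $N_k$ if and only if $\kappa(b)\leq k$.
\end{lemma}

\begin{proof}
If $T\subset N_k$, then $b$ is induced from the intersection form of $N_k$, so that $\rk b\leq k$. If $\rk b=k>0$, then $H_1(T)\to H_1(N_k)$ is onto and $b$ is not alternating. Thus $\kappa(b)\leq k$.

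Conversely, cap the boundary circles of $T$ with disks, and take the connected sum of the resulting components inside the caps. This gives a closed surface $\Sigma$ whose intersection form is the quotient of $b$ by its radical. Either $\Sigma=N_{\kappa(b)}$, or $\Sigma$ is orientable and $\Sigma\# N_1=N_{\kappa(b)}$. Since $T$ misses a disk in $\Sigma$, it embeds in $N_k$ for all $k\geq\kappa(b)$.
\end{proof}

\subsection{Thickenings}
Let $F$ be a framed graph. Place each vertex at the center of its own disk so that opposite half-edges form diameters, and connect the disks by bands running along the edges. The resulting surface is a {\it thickening} of $F$. Its intersection form is defined on the cycle space $Z(F)=H_1(F)$. Cycles without common vertices are orthogonal, and the classes of the boundary circles lie in the radical. By Lemma \ref{kappa}, the graph $F$ is realizable in $N_k$ if and only if it has a thickening whose form satisfies $\kappa(b)\leq k$. In particular, if $F$ is not realizable in $N_k$, then the forms of all its thickenings have rank at least $k$.

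For an edge $e$ and $z\in Z(F)$, let $e^*(z)$ be the coefficient of $e$ in $z$. All thickenings of $F$ are obtained from any one of them by giving a half-twist to the bands of some set of edges $S$. This operation adds to the intersection form the form
$$q_S(z,z')=\sum_{e\in S}e^*(z)\,e^*(z').$$

\subsection{Planar sets}
Let $U$ be a set of vertices of $F$, and let $F[U]$ be the subgraph induced by $U$. An edge is {\it outgoing} for $U$ if exactly one of its ends lies in $U$. Let $d(U)$ be the number of outgoing edges. This function is submodular:
\begin{equation}\label{subm}
d(U\cap U')+d(U\cup U')\leq d(U)+d(U').
\end{equation}

The {\it tangle} of $U$ is the union of $F[U]$ with short initial segments of the outgoing edges. It has $d(U)$ free {\it ends}. We call $U$ and its tangle {\it planar} if the tangle is realizable in $S^2$, with no condition on the position of the ends. Equivalently, the form of some thickening of $F$ vanishes on $Z(F[U])$. Subsets of planar sets are planar.

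The next lemma adapts a known planarization theorem for graphs on surfaces, cf.\ \cite{dv}.

\begin{lemma}\label{planarize}
Suppose that $F$ has $n$ vertices and has a thickening whose form $b$ has rank at most $\gamma$. For any integer $r\geq 1$, there is a set of at most $n/r+2r\gamma$ vertices whose complement is planar.
\end{lemma}

\begin{proof}
Choose a root and a breadth-first spanning tree in each component of $F$. The {\it depth} of a vertex is its distance to the root. Some residue class of depths modulo $r$ contains at most $n/r$ vertices. Delete them. The other vertices form sets $A_1,A_2,\ldots$, listed by increasing depth, each occupying fewer than $r$ consecutive depths. No edge joins two different sets $A_j$.

Let $Z_j^-$ be the cycle space of the subgraph induced by the vertices of smaller depth than those of $A_j$. Let $Z_j$ be the cycle space of the subgraph induced by these vertices together with $A_j$. Let $R$ be the radical of $b$, and set
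$$\gamma_j=\dim\,(Z_j+R)/(Z_j^-+R).$$
Since $Z_{j-1}\subset Z_j^-$, we have $\sum_j\gamma_j\leq\gamma$.

The space $Z_j$ is spanned by fundamental cycles of the chosen trees. Pick $\gamma_j$ of them spanning $Z_j$ modulo $Z_j^-+R$. Each has at most two vertices of any given depth. Delete their vertices lying in $A_j$, at most $2r\gamma_j$ in number, and let $A'_j$ be the rest of $A_j$. A cycle in $F[A'_j]$ has no common vertices with the picked cycles or with the elements of $Z_j^-$. It is therefore orthogonal to all of $Z_j$. Hence $b$ vanishes on the cycle space of $F[\bigcup_jA'_j]$.
\end{proof}

\section{Obstructions and forbidden words}

\subsection{Obstructions}
An {\it obstruction} for $N_k$ is a framed graph which is not realizable in $N_k$ while all its proper minors are. A framed graph is realizable in $N_k$ if and only if none of its minors is an obstruction.

\begin{theor}\label{main}
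There is an absolute constant $C$ such that, for all $k\geq0$, every obstruction for $N_k$ has at most $C(k+1)$ vertices.
\end{theor}

We deduce this theorem from the following lemma, to be proven in Sect.\ \ref{final}.

\begin{lemma}\label{iso}
There is an absolute constant $c$ such that $|U|\leq c\,d(U)$ for every planar set $U$ of vertices of every obstruction for every $N_k$.
\end{lemma}

\subsection{Proof of Theorem \ref{main} (assuming Lemma \ref{iso})}
Let $F$ be an obstruction with $n$ vertices, and let $v$ be one of them. A smoothing of $F$ at $v$ is realizable in $N_k$. So $F$ has a thickening whose form has rank at most $k$ on $Z(F-v)$. This subspace has codimension at most 4 in $Z(F)$. By (\ref{codim}), the form has rank at most $k+8$.

Fix an integer $r\geq 2(4c+1)$. Let $X$ be the set provided by Lemma \ref{planarize}, and let $U$ be its complement. Then $d(U)\leq 4|X|$, and Lemma \ref{iso} gives
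$$n=|U|+|X|\leq(4c+1)|X|\leq n/2+2r(4c+1)(k+8).$$
Thus $n\leq 4r(4c+1)(k+8)$. \qed

\subsection{Forbidden words}
A Gauss word is {\it forbidden} for $N_k$ if it is not realizable in $N_k$ while all words obtained from it by one move are realizable.

\begin{corol}\label{words}
A Gauss word is realizable in $N_k$ if and only if it does not reduce to a word forbidden for $N_k$. The set of forbidden words is finite and non-empty, and can be computed from $k$. Each of them has at least $k$ and at most $3C(k+1)$ letters.
\end{corol}

\begin{proof}
The first claim holds because the moves preserve realizability and shorten words. If $w$ is forbidden, then $F_w$ has an obstruction as a minor. By Theorem \ref{main} and Lemma \ref{short}, $w$ reduces to a non-realizable word with at most $3C(k+1)$ letters. This word must be $w$ itself.

Suppose that $w$ has $n\geq1$ letters. Then $\dim Z(F_w)=n+1$. Twisting one band if necessary, we find a thickening of $F_w$ whose form $b$ is not alternating, so that $\kappa(b)\leq n+1$. Hence a word not realizable in $N_k$ has at least $k$ letters.

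There are connected 4-valent graphs which do not embed in $N_k$. An Euler circuit of such a graph gives a non-realizable word, so forbidden words exist. Finally, the realizability of a word with $n$ letters can be decided by inspecting its $2^{2n}$ thickenings. The upper bound therefore allows one to list the forbidden words.
\end{proof}

\subsection{Remark}
The {\it Euler genus} of a compact connected surface is the rank of its intersection form. The Euler genus of a framed graph is the least Euler genus of a closed connected surface, orientable or not, in which it is realizable. Our arguments remain valid if $\kappa$ is replaced by $\rk$ and realizability in $N_k$ is replaced by the condition that the Euler genus is at most $k$. Thus every framed graph of Euler genus $g$ has a minor of the same Euler genus with at most $Cg$ vertices.

\section{Nested cycles}

In Sect.\ 5 -- 7 we fix an obstruction $F$ for $N_k$, with vertex set $V$. None of the constants below depends on $F$ or $k$.

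\subsection{The rank on a planar set}
A realization of a minor of $F$ need not be planar on a planar set. We first estimate how far from planar it can be.

\begin{lemma}\label{local}
Let $U\subset V$ be planar, and let $v\in U$ be incident to no outgoing edge of $U$. Let $F'$ be a smoothing of $F$ at $v$, and let $b$ be the form of a thickening of $F'$ with $\kappa(b)\leq k$. Then the rank of $b$ on $Z(F'[U-v])$ is at most $2d(U)$.
\end{lemma}

\begin{proof}
Denote this rank by $\rho$. Note that $F'[V-U]=F[V-U]$. Thicken $F$ in a planar way on $F[U]$, in the given way on $F[V-U]$, and arbitrarily along the outgoing edges. Let $a$ be the resulting form. The subspace $Z(F[U])\oplus Z(F[V-U])$ has codimension at most $d(U)$ in $Z(F)$. By (\ref{codim}) and (\ref{orth}),
$$\rk a\leq \rk (b|_{Z(F[V-U])})+2d(U)\leq \rk b-\rho+2d(U).$$
Since $F$ is not realizable in $N_k$, we have $\rk a\geq k\geq\rk b$.
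\end{proof}

\subsection{Nests}
Let $U\subset V$ be a planar set such that $F[U]$ is connected. Fix a realization of its tangle in $S^2$. A {\it nest of depth $m$} is a sequence of closed disks $\Delta_1\subset\cdots\subset\Delta_m$ in $S^2$ satisfying the following conditions:

(a) their boundaries are pairwise disjoint cycles of $F[U]$;

(b) the interior of $\Delta_1$ contains a vertex;

(c) no vertex in $\Delta_m$ is incident to an outgoing edge of $U$.

\begin{lemma}\label{nest}
If $d(U)\leq t$ with $t\geq1$, then every nest has depth at most $2\log_{1.1}(10t)+4$.
\end{lemma}

\begin{proof}
Consider a nest of depth $m\geq5$. Set $\Delta=\Delta_m$ and $P=F[U]\cap\Delta$. The graph $P$ is connected, and its vertices in the interior of $\Delta$ are 4-valent.

Pick a vertex $v$ in the interior of $\Delta_1$. A count of half-edges shows that each component of $P$ minus the point $v$ contains an even number of the half-edges at $v$. Hence one of the two smoothings at $v$ creates no circle and transforms $P$ into a connected plane graph $P'$. Let $F'$ be the corresponding minor of $F$.

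Let $\Phi$ be the set of faces of $P'$ in $\Delta$. These faces are open disks. Let $f_0\in\Phi$ be the face containing the point $v$. Call an edge of $P'$ {\it inner} if it does not lie on $\partial\Delta$. By parity again, $P'$ has no bridges, so every inner edge separates two distinct faces in $\Phi$.

Let $L_i\subset\Phi$ be the set of faces at distance $i$ from $f_0$, where a step consists in crossing an inner edge. Set $I_i=L_0\cup\cdots\cup L_i$. A face with an edge on $\partial\Delta$ is at distance at least $m-1$ from $f_0$. Fix such a face $f_\infty$.

For $z\in Z(F')$, the part of $z$ lying in $\Delta$ is a cycle relative to $\partial\Delta$. So there is a unique function $h_z:\Phi\to\ZZ/2\ZZ$ such that $h_z(f_\infty)=0$ and
\begin{equation}\label{height}
e^*(z)=h_z(f)+h_z(f')
\end{equation}
whenever an inner edge $e$ separates $f$ from $f'$. This function depends linearly on $z$. If $z=\partial f$ with $f\neq f_\infty$, then $h_z$ is the indicator function of $f$.

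\smallskip
{\it Step 1: twisted edges.} Choose a thickening of $F'$ which agrees over $P'$ with a neighborhood of $P'$ in $S^2$. Its form $b_0$ has all $\partial f$ with $f\in\Phi$ in its radical. For any set $S$ of edges of $F'$, we have the following implication.

\smallskip
$(\ast)$ If $S$ contains no edge of the face $f_0$, then $\kappa(b_0+q_S)>k$.
\smallskip

\noindent Indeed, twisting the bands of $S$ does not affect the boundary circle corresponding to $f_0$. Cap this circle with $f_0$, which does not change $\kappa$, and undo the smoothing across $f_0$. The capped surface contains a realization of $F$. So it does not embed in $N_k$, and $(\ast)$ follows from Lemma \ref{kappa}.

Since $F'$ is realizable in $N_k$, there is a set $S$ such that $b=b_0+q_S$ satisfies $\kappa(b)\leq k$. By (\ref{height}), two inner edges separating the same two faces define the same functional $e^*$. Removing such a pair from $S$ does not change $b$. We may therefore assume that $S$ contains at most one edge between any two faces in $\Phi$.

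Let $\Gamma$ be the graph on the vertex set $\Phi$ whose edges are dual to the inner edges in $S$. It is a simple planar graph. Let $\mu_i$ be the largest size of a matching in $\Gamma[I_i]$. By $(\ast)$, we have $\mu_1\geq1$.

\smallskip
{\it Step 2: matchings and ranks.} Let $\rho_i$ be the rank of $b$ on the span of $\{\partial f\}_{f\in I_i}$. For distinct $f,f'\in\Phi$, we have $b(\partial f,\partial f')=1$ if and only if $f,f'$ are adjacent in $\Gamma$.

Contract the edges of a largest matching in $\Gamma[I_i]$ and color the resulting planar graph with five colors. One color class gives an induced matching in $\Gamma[I_i]$ with at least $\mu_i/5$ edges. The Gram matrix of the corresponding cycles $\partial f$ is block diagonal, with a non-zero block for each of these edges. Together with Lemma \ref{local}, this gives
\begin{equation}\label{murho}
\mu_i/5\leq\rho_i\leq2t .
\end{equation}

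\smallskip
{\it Step 3: untwisting.} Let $1\leq i\leq m-4$. The edges of $\Gamma$ between $L_{i+1}$ and $L_{i+2}$ form a bipartite graph. Let $X\subset L_{i+1}\cup L_{i+2}$ be a smallest vertex cover of it. By K\H{o}nig's theorem, this graph has a matching of size $|X|$. Hence
\begin{equation}\label{grow}
\mu_{i+2}\geq\mu_i+|X|.
\end{equation}

Set $I=I_{i+1}-X$. Then $I_i\subset I$ and $f_\infty\notin I\cup X$. All edges of the faces in $I$ are inner. Let $S'$ be the set of those that belong to $S$. By the choice of $X$, both faces adjacent to any edge of $S'$ lie in $I\cup X$. Consider the form
$$b'=b_0+q_{S-S'}=b+q_{S'}.$$
As $f_0\in I$, the implication $(\ast)$ gives $\rk b'\geq k\geq\rk b$.

Let $Y\subset Z(F')$ consist of all $z$ such that $h_z$ vanishes on $X$. Then $\codim Y\leq|X|$. We have $Y=Y_0\oplus W$, where $W$ is spanned by $\{\partial f\}_{f\in I}$ and $Y_0$ consists of all $z$ such that $h_z$ vanishes on $I\cup X$.

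The space $W$ lies in the radical of $b'$, because $S-S'$ contains no edge of a face in $I$. By (\ref{height}), all $e^*$ with $e\in S'$ vanish on $Y_0$. So $b(z,\cdot)=b'(z,\cdot)$ for $z\in Y_0$. In particular, $b(Y_0,W)=0$. Formulas (\ref{codim}) and (\ref{orth}) now give
$$\rk b'\leq\rk(b|_{Y_0})+2|X|,\qquad \rk b\geq\rk(b|_{Y_0})+\rho_i.$$
Therefore $2|X|\geq\rho_i$. By (\ref{murho}) and (\ref{grow}), we obtain $\mu_{i+2}\geq1.1\,\mu_i$.

\smallskip
Set $j=\lfloor(m-3)/2\rfloor$. Applying the last inequality $j$ times, we get $1.1^j\leq\mu_{2j+1}\leq10t$. Since $m\leq2j+4$, the lemma follows.
\end{proof}

\section{Chains of planar sets}

In this section we show that $F$ has no long thin planar parts. The argument follows a standard pattern, cf.\ \cite{la}, \cite{gp}: one finds two nested pieces that behave alike and replaces the larger by the smaller.

\subsection{Types of tangles}
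An {\it $s$-marked surface} is a non-empty compact surface $\Sigma$, possibly disconnected, with $s$ points of $\partial\Sigma$ labelled $1,\ldots,s$. A tangle with $s$ labelled ends {\it fits} in $\Sigma$ if it has a realization in $\Sigma$ which meets $\partial\Sigma$ only at the ends and takes each end to the point with the same label. Two such tangles have the same {\it type} if they fit in the same $s$-marked surfaces.

\begin{lemma}\label{types}
For each $s$, the planar tangles with $s$ labelled ends have finitely many types.
\end{lemma}

\begin{proof}
The components of a planar tangle that have no ends can be drawn in any small disk. So there is one type for $s=0$. Assume $s\geq1$. Whether a planar tangle fits in $\Sigma$ is not affected by discarding the components of $\Sigma$ without marked points, or by capping the boundary circles without marked points.

Next, every planar tangle with at most $s$ ends fits in every connected surface of Euler genus at least $2s+1$ marked with the same labels. Indeed, such a surface is obtained from a connected surface $\Sigma_0$ by adding $s$ handles. Draw the tangle in a small disk in $\Sigma_0$, and place the handles so that each end can be led to its marked point over its own handle.

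A tangle fits in a disconnected surface if and only if its components can be distributed among those of the surface, in accordance with the labels, so that each group fits. By the previous paragraph, removing a handle from a component of Euler genus greater than $2s+2$ does not affect this condition for planar tangles. After all these simplifications, only finitely many $s$-marked surfaces remain, up to homeomorphisms preserving the labels.
\end{proof}

\subsection{Connecting two cuts}
We need a version of Menger's theorem for smoothings.

\begin{lemma}\label{menger}
Let $W\subset W'\subset V$ satisfy $d(W)=d(W')=s$, and suppose that $d(X)\geq s$ whenever $W\subset X\subset W'$. Then the vertices of $W'-W$ can be smoothed so that the resulting arcs join the outgoing edges of $W$ bijectively to those of $W'$.
\end{lemma}

\begin{proof}
By Menger's theorem, there are $s$ edge-disjoint paths from $W$ to $V-W'$ with interior vertices in $W'-W$. They use all outgoing edges of $W$ and of $W'$. Orient these paths away from $W$. The other edges incident to $W'-W$ form a graph with even degrees. Orient them along closed trails.

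Each vertex of $W'-W$ now has two entering and two leaving half-edges. Of the two ways to join the former to the latter, at least one is a smoothing. Choose such a smoothing at each vertex. The resulting arcs are coherently oriented, so each of them leads from $W$ to $V-W'$.
\end{proof}

\subsection{Chains}
We now combine the two previous lemmas.

\begin{lemma}\label{chain}
For each integer $t\geq0$ there is a number $M=M(t)$ such that $F$ has no chain $U_1\subsetneq\cdots\subsetneq U_M$ of planar sets with $d(U_i)\leq t$ for all $i$.
\end{lemma}

\begin{proof}
Let $L$ be an integer exceeding the number of types in Lemma \ref{types} for every $s\leq t$. Set $M=(L+1)^{t+1}$ and suppose that such a chain exists. Then $U_M$ has a linear ordering with at least $M$ initial segments $P$ satisfying $d(P)\leq t$. Among these orderings, choose one minimizing the sum of $d(P)$ over all initial segments. Let $P_l$ be its initial segment of cardinality $l$.

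We claim that if $P_i\subset X\subset P_j$, then
\begin{equation}\label{linked}
d(X)\geq\min_{i\leq l\leq j}d(P_l).
\end{equation}
This is the uncrossing argument of \cite{gp}. If (\ref{linked}) fails, choose $X$ between $P_i$ and $P_j$ with the least value of $d$. Reorder $P_j-P_i$ by listing the elements of $X$ first, keeping the order within each of the two groups. The element that had position $l$, with $i<l\leq j$, now terminates the segment $P_l\cap X$ or $P_l\cup X$. By (\ref{subm}) and the choice of $X$, the value of $d$ on either set is at most $d(P_l)$. For the last element of $X$, the new segment is $X$ and the inequality is strict. This contradicts the choice of the ordering.

We next find $s\leq t$ and indices $l_1<\cdots<l_L$ such that $d(P_{l_i})=s$ for all $i$ and $d(P_l)\geq s$ for $l_1\leq l\leq l_L$. If the least term of the sequence $(d(P_l))_l$ occurs at least $L$ times, then we are done. Otherwise its occurrences cut the sequence into at most $L$ intervals. One of them has at least $(L+1)^t$ terms not exceeding $t$, and we repeat the argument in this interval. The least term increases at each repetition, so we succeed after at most $t$ repetitions.

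Set $W_i=P_{l_i}$. These sets are planar. By (\ref{linked}), Lemma \ref{menger} applies to each pair $W_i\subset W_{i+1}$. Label the outgoing edges of $W_1$ by $1,\ldots,s$, and carry the labels to $W_2,\ldots,W_L$ along the arcs provided by that lemma. For some $i<j$, the tangles of $W_i$ and $W_j$ have the same type.

Smoothing the vertices of $W_j-W_i$, we obtain a proper minor of $F$. It consists of the tangles of $W_i$ and $V-W_j$, glued according to the labels. Realize this minor in $N_k$ and remove an open regular neighborhood of $F[V-W_j]$. The tangle of $W_i$ fits in the remaining $s$-marked surface. Hence so does the tangle of $W_j$. This gives a realization of $F$ in $N_k$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{iso}}\label{final}

\subsection{Splitting a planar set}
We use two known facts about ordinary graphs and ordinary minors.

(i) A planar graph without an $r\times r$ grid minor has tree-width less than $6r$, see \cite{rst}.

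(ii) Suppose that the vertices of a graph of tree-width $w$ carry non-negative weights. Then one can delete at most $w+1$ vertices so that each remaining component has at most half of the total weight, see \cite{rs2}.

\begin{lemma}\label{split}
There is an absolute constant $a$ with the following property. Let $U\subset V$ be planar with $d(U)\leq t$, where $t\geq1$. Let $\omega:U\to[0,4]$ be a weight function. Then there is a partition $U=U_1\sqcup U_2$ with at most $at^{2/3}$ edges between the parts and with $\omega(U_j)\leq\frac23\,\omega(U)+4$ for $j=1,2$.
\end{lemma}

\begin{proof}
Set
$$m=\lfloor2\log_{1.1}(10t)\rfloor+5,\qquad q=\lfloor\sqrt t\rfloor+1,\qquad r=(2m+2)q+1.$$
We claim that $F[U]$ has no $r\times r$ grid minor. To prove this, we may replace $U$ by the vertex set of a component of $F[U]$. Realize the tangle of $U$ in $S^2$, and suppose that such a minor exists. Represent its vertices by disjoint trees in $F[U]$. Contracting these trees and deleting the unused parts of the graph gives an embedding of the grid in $S^2$. The grid is a subdivision of a 3-connected graph, so by Whitney's theorem this embedding is the standard one.

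The interior of the grid contains $q^2$ disjoint square subgrids with $2m+1$ vertices on a side. Each has $m$ concentric cycles around its central vertex. Lifting these cycles to $F[U]$, we obtain $q^2$ sequences of $m$ disks satisfying conditions (a) and (b) of the definition of a nest. The largest disks of different sequences are disjoint. Since $q^2>t$, one of the sequences also satisfies (c). This contradicts Lemma \ref{nest} and proves the claim.

By (i) and (ii), there is a set $X\subset U$ with $|X|\leq6r$ such that each component of $F[U-X]$ has weight at most $\omega(U)/2$. Call these components and the single vertices of $X$ {\it blocks}. At most $24r$ edges join different blocks. As $r=O(\sqrt t\,\log(t+1))$, we have $24r\leq at^{2/3}$ for an absolute constant $a$.

If $\omega(U)\leq12$, take $U_1=U$ and $U_2=\emptyset$. Otherwise all blocks have weight at most $\omega(U)/2$. If some block has weight at least $\omega(U)/3$, take it as $U_1$. If not, add blocks to $U_1$ one at a time until its weight first reaches $\omega(U)/3$. In both cases, $U_1$ and its complement $U_2$ have weight at most $\frac23\,\omega(U)$.
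\end{proof}

Fix an integer $t_0\geq1$ such that $4+at^{2/3}\leq t/12$ for all $t\geq t_0$. Let $U$ be planar with $d(U)\geq t_0$. Apply Lemma \ref{split} with $t=d(U)$, taking as the weight of a vertex the number of outgoing edges incident to it. We obtain a partition $U=U_1\sqcup U_2$ such that
\begin{equation}\label{halve}
d(U_1),\,d(U_2)\leq\tfrac34\,d(U),\qquad d(U_1)+d(U_2)\leq d(U)+2a\,d(U)^{2/3}.
\end{equation}
The first inequality shows that both parts are proper subsets of $U$.

\subsection{Sets with few outgoing edges}\label{few}
We claim that a planar set $U$ with $d(U)\leq2t_0$ and $|U|>12$ has a proper subset $U'$ with $d(U')\leq2t_0$ and $|U'|\geq|U|/2$. If $d(U)\geq t_0$, take the larger part in (\ref{halve}). If $d(U)<t_0$, apply Lemma \ref{split} with $t=t_0$ and $\omega=1$, and take the larger part. It is a proper subset because $\frac23|U|+4<|U|$, and it has at most $t_0+at_0^{2/3}\leq2t_0$ outgoing edges.

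Set $c_0=12\cdot2^{M(2t_0)}$. If $d(U)\leq2t_0$ and $|U|>c_0$, then iterating the claim gives a chain excluded by Lemma \ref{chain}. Thus $|U|\leq c_0$ for every planar set $U$ with $d(U)\leq2t_0$.

\subsection{End of the proof}
A non-empty planar set $U$ has $d(U)\geq1$. Otherwise $U$ would be the vertex set of a union of components of $F$. We could then draw these components in a disk disjoint from a realization of the proper minor $F[V-U]$ in $N_k$.

Set $t_j=(4/3)^jt_0$ and $c_{j+1}=c_j(1+2a\,t_j^{-1/3})$ for $j\geq0$. We show by induction on $j$ that $|U|\leq c_j\,d(U)$ for all planar sets $U$ with $d(U)\leq t_j$. For $j=0$, this follows from Sect.\ \ref{few} and the previous paragraph. Suppose that $t_j<d(U)\leq t_{j+1}$. The parts in (\ref{halve}) have at most $t_j$ outgoing edges each. Therefore
$$|U|\leq c_j\,(d(U_1)+d(U_2))\leq c_j\,(1+2a\,d(U)^{-1/3})\,d(U)\leq c_{j+1}\,d(U).$$
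This completes the induction. Since $\sum_jt_j^{-1/3}<\infty$, the increasing sequence $(c_j)$ has a finite limit $c$. This number is independent of $F$ and $k$, and satisfies the claim of Lemma \ref{iso}. \qed

\section{Further directions and open problems}

1. Find a reasonable value of the constant in Theorem \ref{main}, and list the forbidden words for the projective plane and the Klein bottle.

2. Determine the exact order of growth of the obstructions for orientable surfaces. Our proof does not apply to them, because untwisting the bands of $S'$ in Lemma \ref{nest} may turn an orientable thickening into a non-orientable one. The same operation may destroy a checkerboard coloring.

3. Corollary \ref{words} shows that there are at most $2^{O(k\log k)}$ forbidden words for $N_k$. Is the exponent of the right order?

\end{document}
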